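\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\co}{\colon\thinspace}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\oR}{\overline{R}}
\newcommand{\Tmin}{T_{\mathrm{min}}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Rotation and systolic ratio]{Mean rotation numbers of contact forms with large systolic ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct tight contact forms on the $3$-sphere with systolic ratio larger than $n$ whose closed Reeb orbits all have normalised mean rotation number larger than $-n\log_2n$. This gives a negative answer to a question of Abbondandolo, Bramham, Hryniewicz and Salom\~ao, who asked whether rotation of order $-n^2$ is unavoidable. The examples are Bott integrable, and we prove that among all Bott-integrable contact forms on the $3$-sphere the rate $-n\log_2n$ is optimal, including the constant.
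\end{abstract}

\maketitle

\section{Introduction}
A systolic inequality bounds the length of a shortest closed geodesic in terms of the volume. Following \cite{apba14}, one may look for such inequalities among Reeb flows. For a contact form $\alpha$ on $S^3$ with Reeb vector field~$R$, let $\Tmin(\alpha)$ be the least period of a closed Reeb orbit and $\vol(\alpha)$ the integral of $\alpha\wedge\rmd\alpha$. The \emph{systolic ratio} is
\[ \rho(\alpha):=\Tmin(\alpha)^2/\vol(\alpha).\]
It is bounded on boundaries of convex domains in~$\R^4$, see~\cite{vite00}. On the other hand, Abbondandolo, Bramham, Hryniewicz and Salom\~ao (ABHS) found a plug that makes it arbitrarily large~\cite{abhs18,abhs19}. Convexity forces the linearised flow to rotate positively, whereas the plug rotates strongly in the negative direction. One would like to know how much negative rotation a given systolic ratio requires.

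The \emph{mean rotation number} $r(\gamma)$ of a closed Reeb orbit $\gamma$ is the average number of turns per unit time made by the linearised flow along~$\gamma$, in a global symplectic trivialisation of $\ker\alpha$. Such a trivialisation is unique up to homotopy, and $r(\gamma)$ equals the mean Conley--Zehnder index divided by twice the period. In \cite{abhs18c}, ABHS introduced the scale-invariant quantities
\[ s(\alpha):=\Tmin(\alpha)\inf_{\gamma}r(\gamma),\quad
S(\alpha):=\Tmin(\alpha)\sup_{\gamma}r(\gamma),\quad
\Delta(\alpha):=S(\alpha)-s(\alpha).\]
The Hopf flow has $\rho=1$ and $s=S=2$. For each integer $n\geq 2$ they constructed tight contact forms with $S=2$ and $(\rho,s)$ arbitrarily close to $\bigl(n,2-(n-1)^2\bigr)$, see \cite[Theorem~1.2]{abhs18c}. As far as we know, these examples have not been improved. Two of the three questions listed after that theorem are the following.
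\begin{enumerate}[(i)]
\setcounter{enumi}{1}
\item Does $\rho(\alpha)\to\infty$ imply $s(\alpha)\to-\infty$?
\item Does $\rho(\alpha)\geq n\in\N$ imply $s(\alpha)\leq 2-(n-1)^2$ and $\Delta(\alpha)\geq(n-1)^2$?
\end{enumerate}

Our first theorem settles~(iii). As in~\cite{ghs24}, we call $\alpha$ \emph{Bott integrable} if its Reeb flow preserves a Morse--Bott function, called a \emph{Bott integral}. For real $n\geq 1$ put
\[ g(n):=2^k-(k-2^{-k})\,n,\quad\text{where $k\in\N$ and $2^{k-1}\leq n<2^k$}.\]
Observe that $g(n)>-(k-1)n\geq-n\log_2n$.

\begin{thm}
\label{thm:examples}
For all $n\geq 1$ and $\varepsilon>0$, the standard contact structure on $S^3$ is defined by a Bott-integrable contact form $\alpha$ with
\[ \rho(\alpha)>n,\quad s(\alpha)>g(n)-\varepsilon,\quad S(\alpha)=2.\]
In particular, one can achieve $s(\alpha)>-n\log_2n$ and $\Delta(\alpha)<2+n\log_2n$.
\end{thm}

\begin{cor}
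Both inequalities in question (iii) fail for every integer $n\geq 3$.
\end{cor}

Indeed, $g(3)=-5/4>-2$ and $g(4)=-7/2>-7$. For $n\geq 5$ we have $k-1\leq n-3$, whence $g(n)>-n(n-3)>2-(n-1)^2$.

Our second theorem answers (ii) in the affirmative for Bott-integrable forms, tight or overtwisted, with the optimal rate.

\begin{thm}
\label{thm:bound}
Every Bott-integrable contact form $\alpha$ on $S^3$ with $\rho(\alpha)>32$ satisfies
\[ s(\alpha)\leq-\rho(\alpha)\bigl(\log_2\rho(\alpha)-5\bigr).\]
\end{thm}

Thus, for $n>32$ the supremum of $s$ over the Bott-integrable forms with $\rho\geq n$ lies between $-n\log_2n$ and $-n\log_2n+5n$. Theorem~\ref{thm:bound} may be compared with two earlier results. Vialaret~\cite{vial} proved a systolic inequality for $S^1$-invariant contact forms on Seifert bundles with non-zero Euler number. Geiges, Hedicke and Sa\u{g}lam~\cite{ghs26} showed that Bott integrability alone gives no such inequality. On $S^3$, any lower bound on $s$ restores one.

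The proof of Theorem~\ref{thm:examples} starts from the idea of~\cite{ghs26}: make an integrable flow linear and periodic on nearly all of the volume, fill the periodic part with solid tori by Moser's method, and insert plugs carrying a Bott integral. The resulting flow is again periodic on nearly all of the volume, so the procedure can be repeated \emph{inside} the plug. In place of one plug of order~$2^k$ we use $k$ nested plugs of order two, each of which halves the volume. For $k=1$ this is essentially the example of \cite[Theorem~1.1]{abhs18c}. The two elementary operations are described in Sections \ref{section:twist} and~\ref{section:double}, and they are combined in Section~\ref{section:proof1}.

For Theorem~\ref{thm:bound} we read an arbitrary integrable flow in the opposite direction, starting at its elliptic orbits. Section~\ref{section:deficit} attaches a number, the deficit, to each region bounded by an invariant torus. In Section~\ref{section:thin} we show, roughly, that the deficit of a solid torus drops by one whenever the ratio of its volume to its cross-section is halved. Section~\ref{section:proof2} combines this with the topology of~$S^3$.

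We do not decide question (ii) for non-integrable forms. Nor do we treat question (i) of~\cite{abhs18c}, which asks whether dynamical convexity implies $\rho<2$. It would be interesting to know whether Theorem~\ref{thm:bound} holds without integrability.

\section{Twisting a tube}
\label{section:twist}
On $\C$ we use the coordinates $x=\pi|z|^2$ and $\varphi=\arg(z)/2\pi$, and we write $\D_A:=\{x\leq A\}$. Let $\alpha$ be a contact form on $S^3$ with Bott integral~$f$. A \emph{tube of type $(A,T,w)$} is an embedded copy of $\D_A\times\R/\Z$ on which
\[ \alpha=T\,\rmd t+x\,\rmd\varphi,\qquad f=x+\text{const.},\]
and whose Reeb orbits $\{z\}\times\R/\Z$ have mean rotation number $w/T$. Its volume is~$AT$.

\begin{prop}
\label{prop:twist}
Consider a tube of type $(A,T,w)$, and let $\kappa\in\R$ with $T+\kappa A>0$. For $\delta\in(0,A)$, let $h\co[0,A]\rightarrow\R$ be a smooth monotone function equal to $\kappa$ on $[0,A-\delta]$ and to $0$ near~$A$. Then $\alpha$ can be deformed in the interior of the tube, via contact forms with Bott integral~$f$, into a form $\alpha'$ with the following properties.
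\begin{enumerate}[(i)]
\item On the tube, the Reeb vector field is $\bigl(\partial_t+h(x)\partial_{\varphi}\bigr)/\tau(x)$ and the volume form is $\tau(x)\,\rmd x\wedge\rmd\varphi\wedge\rmd t$.
\item The function $\tau$ is constant on $[0,A-\delta]$, and $\tau(x)=T+h(x)a(x)$ with $a(x)\in[A-\delta,A]$.
\item A closed orbit at level $x$ has period at least $\tau(x)$ and mean rotation number $(w+h(x))/\tau(x)$.
\end{enumerate}
\end{prop}

We refer to this operation as a \emph{$\kappa$-twist}.

\begin{proof}
Set
\[ y(x):=T+\int_x^Ah,\qquad\alpha':=y(x)\,\rmd t+x\,\rmd\varphi,\qquad\tau:=y+xh.\]
Then $\tau'=xh'$ and $\tau(A)=T$. Since $h'$ does not change sign and is supported in $[A-\delta,A]$, this gives~(ii). In particular, $\tau$ lies between $T$ and $T+\kappa A$, so it is positive. Statement (i) is a direct computation. Scaling $h$ by a factor in $[0,1]$ yields the deformation.

The bound on periods follows from~(i). For the rotation numbers, identify both $\ker\alpha$ and $\ker\alpha'$ with the tangent planes to the discs $\{t=\text{const.}\}$ by projecting along the respective Reeb vector field. These identifications are symplectic and agree near the boundary of the tube, so they carry a global trivialisation of $\ker\alpha$ to one of $\ker\alpha'$. The constant frame of $\D_A$ is preserved by the linearised flow of~$\alpha$, hence it makes $w$ turns in the global trivialisation along a $t$-circle. Relative to the constant frame, and with $t$ as time, the linearised flow of $\alpha'$ is the linearisation of $z\mapsto\rme^{2\pi\rmi h(x)t}z$. This makes $h(x)$ turns per unit of~$t$, which proves~(iii).
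\end{proof}

\section{Doubling a tube}
\label{section:double}
After a half-integral twist, almost all of a tube can be filled with a new tube that runs around it twice. The disc is embedded as in \cite[Section~5]{ghs26}, and the Bott integral is an order two version of the one in \cite[Section~4]{ghs26}.

\begin{prop}
\label{prop:double}
In Proposition~\ref{prop:twist}, suppose that $\kappa\in\frac12+\Z$ and $\delta<A/2$. Then, after a change of the Bott integral inside the given tube, this tube contains a tube for $\alpha'$ of type
\[ \bigl(A/2-\delta,\;2\tau(0),\;2(w+\kappa)\bigr).\]
\end{prop}

\begin{proof}
On $\D_{A-\delta}\times\R/\Z$, the return map of the Reeb flow to $\{t=0\}$ is $z\mapsto-z$, and the return time is~$\tau(0)$. Put $B:=A/2-\delta$. By~\cite{mose65} there is an area-preserving embedding $\psi$ of $\D_B$ into the open upper half of $\D_{A-\delta}$. Its image is disjoint from that of~$-\psi$, so
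\[ \Psi(z,t):=\bigl(\rme^{4\pi\rmi\kappa t}\psi(z),2t\bigr)\]
is an embedding of $\D_B\times\R/\Z$. It sends $\partial_t$ to $2\tau(0)$ times the Reeb vector field. Therefore
\[ \Psi^*\alpha'=2\tau(0)\,\rmd t+\psi^*(x\,\rmd\varphi)=2\tau(0)\,\rmd t+x\,\rmd\varphi+\rmd H\]
for some function $H$ on~$\D_B$. We remove the last term by using $t+H/2\tau(0)$ as the circle coordinate. The rotation number is given by Proposition~\ref{prop:twist}~(iii).

Choose an even Morse function on $\D_{A-\delta}$ that equals $f$ near the boundary, $x$ near the origin, and $x\circ\psi^{-1}$ on $\psi(\D_B)$. Such a function exists because $z\mapsto-z$ acts freely off the origin, so that one can extend on the quotient and perturb relative to these sets. The Reeb flow spreads it to an invariant Morse--Bott function on $\D_{A-\delta}\times\R/\Z$. This function agrees with $f$ near the boundary and has the required form on the new tube.
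\end{proof}

\section{Proof of Theorem~\ref{thm:examples}}
\label{section:proof1}
Let $2^{k-1}\leq n<2^k$, and fix $\theta\in(1,2^k/n)$. Scale the standard contact form so that the Hopf orbits have period~$1$. The volume is then~$1$, and with the Bott integral $|z_1|^2$ there is a tube of type $(1-\delta,1,2)$ for each small $\delta>0$.

We apply Propositions \ref{prop:twist} and~\ref{prop:double} successively, always with this $\delta$ and to the most recent tube, using the twists
\[ \kappa_0:=\tfrac12,\qquad\kappa_j:=-2^j-\tfrac32\quad(1\leq j\leq k-1).\]
We claim that for $1\leq j\leq k$ the type of the $j^{\mathrm{th}}$ new tube converges, as $\delta\to0$, to
\[ (A_j,T_j,w_j):=\bigl(2^{-j},\;2+2^{1-j},\;3+(2-j)2^j\bigr).\]
For $j=1$ both sides are $(1/2,3,5)$. The inductive step follows from
\[ T_j+\kappa_jA_j=1+2^{-j-1}=T_{j+1}/2,\qquad w_j+\kappa_j=w_{j+1}/2,\]
which also shows that the twists are admissible for small~$\delta$. On the last tube we perform a twist, but no doubling, with $\kappa_k:=(\theta-T_k)/A_k<0$. Call the resulting Bott-integrable form~$\alpha_{\delta}$.

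In step $0$ we have $\tau\geq 1$. In step $j\geq 1$ the function $\tau$ is bounded below, up to an error tending to zero with~$\delta$, by $1+2^{-j-1}$ if $j<k$ and by $\theta$ if $j=k$. Some Hopf orbits survive. Hence $\Tmin(\alpha_{\delta})=1$ for small~$\delta$.

In step $j<k$, the volumes of the twisted tube and of the new tube inside it have the same limit. So only the last tube contributes to the limit of the total volume, and
\[ \rho(\alpha_{\delta})\longrightarrow 1/(A_k\theta)=2^k/\theta>n.\]

The rotation numbers created in step $0$ are of the form $(2+h)/(1+ha)$ with $h\in[0,1/2]$ and $a\in[1/2,1]$, so they lie in $[5/3,2]$. Those created in step $j\geq1$ are, up to a uniform error tending to zero, of the form
\[ \frac{w_j+h}{\tau}=2^j\Bigl(1-\frac{j-2^{-j}}{\tau}\Bigr),\quad\text{where $\tau=T_j+hA_j$ and $h\in[\kappa_j,0]$}.\]
This expression decreases as $h$ goes from $0$ to~$\kappa_j$. Its initial value for $j=1$ is~$5/3$, and its final value in one step is its initial value in the next. It follows that $S(\alpha_{\delta})=2$ for small~$\delta$, and
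\[ \liminf_{\delta\to0}s(\alpha_{\delta})\geq 2^k-(k-2^{-k})\,2^k/\theta.\]
For $\theta$ close to $2^k/n$, the right-hand side exceeds $g(n)-\varepsilon$. Finally, by Gray stability a diffeomorphism takes $\ker\alpha_{\delta}$ to the standard contact structure.\qed

\section{The deficit of an invariant region}
\label{section:deficit}
From now on, $\alpha$ is any contact form on $S^3$ with Bott integral $f$ and $\rho(\alpha)>32$. We orient $S^3$ by $\alpha\wedge\rmd\alpha$, scale so that $\Tmin(\alpha)=1$, and set
\[ V:=\vol(\alpha)<1/32,\qquad\sigma:=\max\{0,-s(\alpha)\}.\]
Theorem~\ref{thm:bound} will follow from
\begin{equation}
\label{eqn:goal}
\sigma V\geq-\log_2V-5,
\end{equation}
since the right-hand side is positive.

By a \emph{leaf} we mean a component of a level set of~$f$. The critical components of $f$ are closed orbits, tori or Klein bottles \cite[Section~2.1]{ghs24}, and the latter do not embed in~$S^3$. A critical orbit is called \emph{elliptic} or \emph{hyperbolic} according as the transverse Hessian of $f$ is definite or not. A \emph{saddle} is a leaf containing a hyperbolic orbit.

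The Reeb--Liouville theorem \cite[Theorem~2.2]{ghs24} says that a regular leaf has a neighbourhood $[-1,1]\times T^2$, foliated by the leaves $\{*\}\times T^2$, on which $\alpha=h_1\,\rmd x_1+h_2\,\rmd x_2$ with $h_1,h_2$ depending only on the interval coordinate. Near a critical torus, $f$ is a constant plus or minus the square of an integral without critical points, so the same description applies. We speak of \emph{torus leaves} in both cases. The space of leaves is a finite graph whose vertices are the elliptic orbits and the saddles. It is a tree, since tori separate~$S^3$.

On a torus leaf $\Sigma$ the form $\alpha$ is closed. The Reeb flow is linear, so it defines a class $\oR\in H_1(\Sigma;\R)$ with $\alpha(\oR)=1$. Here and below, closed forms are evaluated on homology classes by integration. Along an edge of the tree, the derivative of $[\alpha|_{\Sigma}]\in H^1(T^2;\R)$ annihilates~$\oR$. Our normalisation implies that
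\begin{equation}
\label{eqn:period}
|\alpha(e)|\geq1\quad\text{for every integral class $e\neq0$ proportional to $\oR$.}
\end{equation}

Off the critical orbits, the leaves intersect $\ker\alpha$ in a smooth line field that is invariant under the Reeb flow. Let $2\pi\eta$ be the differential of its angle in a global trivialisation. Then $\eta$ is a closed $1$-form with integral periods on each torus leaf. The function $\eta(R)$ is bounded, being an angular velocity of the linearised flow. The mean rotation number of the orbits on a torus leaf is $r:=\eta(\oR)$.

A \emph{block} $U$ is the closure of a component of the complement of a torus leaf, and $U^c$ denotes the block on the other side. We define
\[ v(U):=\int_U\alpha\wedge\rmd\alpha,\qquad\chi(U):=\int_{\partial U}\alpha\wedge\eta,\qquad D(U):=-\chi(U)-\sigma v(U),\]
and call $D(U)$ the \emph{deficit}. Clearly
\begin{equation}
\label{eqn:sum}
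D(U)+D(U^c)=-\sigma V.
\end{equation}
As $\partial U$ moves outwards along an edge, we use $v$ as the parameter. Every closed $1$-form $\zeta$ satisfies $\rmd(\alpha\wedge\zeta)=\zeta(R)\,\alpha\wedge\rmd\alpha$, and so
\begin{equation}
\label{eqn:derivative}
\frac{\rmd}{\rmd v}\int_{\partial U}\alpha\wedge\zeta=\zeta(\oR).
\end{equation}
For toric domains, the case $\zeta=\eta$ corresponds to the computation of the Ruelle invariant in~\cite{hutc22}.

The integral of $\eta$ around a small disc positively transverse to a critical orbit $\gamma$ is $+1$ in the elliptic and $-1$ in the hyperbolic case. Hence, for a round tubular neighbourhood $\nu\gamma$ shrinking to an orbit of period~$T_{\gamma}$,
\begin{equation}
\label{eqn:residue}
\int_{\partial(\nu\gamma)}\alpha\wedge\eta\longrightarrow
\begin{cases}-T_{\gamma}&\text{if $\gamma$ is elliptic,}\\
+T_{\gamma}&\text{if $\gamma$ is hyperbolic.}\end{cases}
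\end{equation}

Now let $L$ be a saddle, and $N_{\varepsilon}$ the component of $\{|f-f(L)|\leq\varepsilon\}$ containing it. Cutting $L$ along its hyperbolic orbits gives orientable surfaces on which $R$ has no zeros and is tangent to the boundary, that is, annuli. Since $\alpha$ is closed on these annuli, their two boundary curves are coherently oriented by $R$ and have the same action. As in Fomenko's description of such neighbourhoods \cite[Chapter~3]{bofo04}, for small $\varepsilon$ the manifold $N_{\varepsilon}$ is therefore Seifert fibred by oriented circles lying in leaves. The hyperbolic orbits are fibres. Those with non-orientable separatrices have multiplicity two, and all other fibres are regular.

We write $c$ for the class of a regular fibre, and $T\geq 1$ for its action in~$L$. The regular hyperbolic orbits have period~$T$, the exceptional ones have period~$T/2$. The integer $w:=\eta(c)$ is the same on all components of~$\partial N_{\varepsilon}$.

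\begin{lem}
\label{lem:limit}
On each component of $\partial N_{\varepsilon}$ we have $\oR\to c/T$ as $\varepsilon\to0$.
\end{lem}

\begin{proof}
Let $P(\varepsilon)\in H^1(T^2;\R)$ be the class of~$\alpha$. It stays bounded, since a basis of homology is represented by loops of bounded length, and $P(c)\to T$. The derivative $P'(c)$ is bounded as well, since $c$ is represented by a smooth family of loops extending to $\varepsilon=0$ away from the critical orbits. On the other hand, $|\det(P,P')|=|\rmd v/\rmd\varepsilon|$ is the integral of $1/|\nabla f|$ over the torus, for a metric with volume form $\alpha\wedge\rmd\alpha$. By the Morse--Bott lemma this tends to infinity, because the torus approaches a hyperbolic orbit. From $P(\oR)=1$ and $P'(\oR)=0$ we see that the intersection number of $\oR$ and $c$ is $\pm P'(c)/\det(P,P')$, which tends to zero. Together with $P(\oR)=1$ this gives the claim.
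\end{proof}

\begin{lem}
\label{lem:monotone}
Every torus leaf has $r\geq-\sigma$. The deficit does not increase as a block grows along an edge.
\end{lem}

\begin{proof}
If $\oR$ has rational direction, the orbits are closed and $r\geq-\sigma$ by definition. By continuity the same is true for limits of such leaves. Any other leaf lies in a maximal interval on which the direction of $\oR$ is an irrational constant. There $\oR$ itself is constant, and hence so is~$r$. By Lemma~\ref{lem:limit}, this interval does not end at a saddle. So it ends at a limit of rational leaves or at an elliptic orbit~$\gamma$. In the second case $r=r(\gamma)$, because the rotation of the linearised flow over a given time depends continuously on the initial point, and on the initial vector by less than one turn. In both cases $r\geq-\sigma$. Finally, $\rmd D/\rmd v=-(r+\sigma)$ by~\eqref{eqn:derivative}.
\end{proof}

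Suppose $L$ contains $a$ regular and $b$ exceptional hyperbolic orbits. The base of $N_{\varepsilon}$ is orientable, and it is planar because tori separate. It retracts to a graph with $a$ vertices of valence four and no other branch points. So it has Euler characteristic $-a$, and thus $a+2$ boundary components.

Let $U\supset L$ be the block bounded by one component of~$\partial N_{\varepsilon}$. The other components bound $a+1$ \emph{inner blocks} $U_i\subset U$. We count each exceptional hyperbolic orbit as a further, \emph{degenerate} inner block with $v_i:=0$ and $D_i=-\chi_i:=T/2$. Altogether there are $p=a+b+1$ inner blocks. \emph{At a saddle, all numbers attached to $U$ and the $U_i$ denote limits as $\varepsilon\to0$.} We apply Stokes's theorem to $\alpha\wedge\eta$ on the complement of the hyperbolic orbits in~$N_{\varepsilon}$. Since $\eta(R)$ is bounded, \eqref{eqn:residue} yields
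\begin{equation}
\label{eqn:saddle}
v=\sum_{i=1}^pv_i,\qquad\chi=\sum_{i=1}^p\chi_i+(p-1)T,\qquad D=\sum_{i=1}^pD_i-(p-1)T.
\end{equation}

\section{Thin solid tori}
\label{section:thin}
The deficit will be compared with the concave increasing function
\[ F(u):=\min\bigl\{2^ju-j\co j=0,1,2,\ldots\bigr\},\qquad u>0.\]
We have $F(u)=u$ for $u\geq1$ and $F(u)=2u-1$ on $[1/2,1]$. On $(0,2]$ the function $F$ interpolates $1+\log_2u$ linearly between the powers of two. In particular,
\begin{equation}
\label{eqn:F}
F(u/2)=F(u)-1\quad\text{and}\quad F(u)\leq1+\log_2u\qquad\text{for $u\leq2$}.
\end{equation}

\begin{lem}
\label{lem:F}
For an integer $q\geq2$, and for $\tau\geq3/4$ and $0<x\leq\tau$, we have
\[ F(qx)-F(x)\leq q\tau-F(\tau).\]
\end{lem}

\begin{proof}
On $[1/q,\tau]$ the left-hand side is the convex function $qx-F(x)$, and equality holds at $x=\tau$. So we may assume $x\leq1/q$. Since $F(\tau)\leq2\tau-1$, the right-hand side is at least $1+3(q-2)/4$. By \eqref{eqn:F} the left-hand side is at most $\lceil\log_2q\rceil$, which suffices unless $q=3$. For $q=3$, concavity gives
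\[ F(x)\geq\tfrac13F(3x/2)+\tfrac23F(3x/4)=F(3x)-\tfrac53,\]
and $5/3<7/4$.
\end{proof}

Let $U$ be a block that is a solid torus. Given a generator $\beta$ of $H^1(U;\Z)$, we orient the meridian $m$ so that $(m,l)$ is a positive basis of $H_1(\partial U)$ whenever $\beta(l)=1$. We call $U$ \emph{standard} if $\beta$ can be chosen such that
\[ \beta(\oR)>0,\qquad\eta(m)=1,\qquad A:=\alpha(m)=\int_{\partial U}\alpha\wedge\beta>0.\]
For a standard block we set
\[ \tau:=1/\beta(\oR),\qquad\kappa:=r\tau,\qquad u:=v/A.\]
One may think of $A$ as the cross-section, $\tau$ as the return time on the boundary, and $u$ as the mean return time. Choose $l$ with $\beta(l)=1$ and $\eta(l)=0$. Then $\tau\oR=\kappa m+l$ and $\chi=-\alpha(l)$. With \eqref{eqn:derivative} we find
\begin{equation}
\label{eqn:ode}
\tau=\kappa A-\chi,\qquad\frac{\rmd v}{\rmd A}=\tau,\qquad\frac{\rmd\chi}{\rmd A}=\kappa,\qquad\frac{\rmd u}{\rmd A}=\frac{\tau-u}{A}.
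\end{equation}
The first equation and Lemma~\ref{lem:monotone} give $D\leq\tau-\sigma A(u-\tau)$. Hence
\begin{equation}
\label{eqn:large-u}
D\leq\tau\quad\text{whenever $u\geq\tau$.}
\end{equation}

A standard block is called \emph{thin} if $A<1/4$ and
\[ \text{(a)}\;\;\lceil\kappa\rceil A-\chi\geq1,\qquad
\text{(b)}\;\;D\leq u,\qquad
\text{(c)}\;\;D\leq F(u)+A.\]
The left-hand side of (a) equals $\tau+(\lceil\kappa\rceil-\kappa)A$. So (a) implies $\tau\geq1-A\geq3/4$, and hence $\tau\leq F(\tau)+A$. By \eqref{eqn:large-u}, a thin block therefore satisfies
\begin{equation}
\label{eqn:thin}
D\leq\min\{u,\tau\},\qquad D\leq F\bigl(\min\{u,\tau\}\bigr)+A.
\end{equation}

A standard block is called \emph{terminal} if
\[ A\geq1/4\quad\text{and}\quad D+A\leq\log_2V+5.\]
Terminal blocks have negative deficit.

\begin{lem}
\label{lem:edge}
Let a block grow along an edge, starting at a vertex. Suppose that it is initially standard with $A<1/4$, and that (a), (b), (c) hold in the limit at the vertex, with a lower limit in~(a). Then the block is thin until $A$ reaches $1/4$. If this value is reached, the block is terminal at that moment. The hypotheses hold at every elliptic orbit.
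\end{lem}

\begin{proof}
While $0<A\leq1/4$, the class $\oR$ cannot be proportional to~$m$, by~\eqref{eqn:period}. So the block stays standard, and $A$ increases.

Where $\kappa\in\Z$, the class $\tau\oR$ is integral, so $\tau\geq1$ and (a) holds. On a maximal interval where $\kappa\notin\Z$, the left-hand side of (a) is increasing by~\eqref{eqn:ode}, and it is at least~$\tau$. Such an interval starts at the vertex or at a point where $\tau\geq 1$. This proves~(a).

Where $u\geq\tau$, conditions (b) and (c) follow from \eqref{eqn:large-u} and $\tau\leq F(\tau)+A$. On an interval where $u<\tau$, both $u$ and $A$ increase, while $D$ does not. So (b) and (c) persist. At $A=1/4$ we have $u\leq4V$, and thus
\[ D+A\leq F(4V)+\tfrac12\leq\log_2V+\tfrac72.\]

Small blocks around an elliptic orbit $\gamma$ are standard with $A\to0$. The numbers $\tau$, $u$, $-\chi$ and $D$ all tend to $T_{\gamma}\geq1$, so the hypotheses are satisfied.
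\end{proof}

Next we consider a saddle whose non-degenerate inner blocks are thin for all small~$\varepsilon$. By Lemma~\ref{lem:limit}, the integers $q_i:=\beta_i(c)$ are non-negative. If $q_i=0$, then $c=\pm m_i$ and $T=A_i\leq1/4$, which is absurd. Hence $q_i\geq 1$, and the Seifert fibration extends over~$U_i$, with a core of multiplicity~$q_i$. Moreover, $\tau_i=T/q_i$ and $\kappa_i=w/q_i$.

For a degenerate inner block we put $q_i:=2$ and $A_i:=0$, and we define $\tau_i,\kappa_i$ by the same formulae; note that $\tau_i\geq1$. Then all inner blocks satisfy
\begin{equation}
\label{eqn:inner}
wA_i=T+q_i\chi_i,\qquad\tau_i\geq\tfrac34,\qquad D_i\leq\tau_i\leq F(\tau_i)+A_i.
\end{equation}

\begin{prop}
\label{prop:saddle}
In this situation, suppose that at most one of the $q_i$ exceeds~$1$. Then $U$ is standard for small~$\varepsilon$. It either satisfies the hypotheses of Lemma~\ref{lem:edge}, or it is terminal for small~$\varepsilon$.
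\end{prop}

\begin{proof}
Say $q_1=q$ and $q_j=1$ for $j\geq2$. The block $U$ is Seifert fibred over a disc with at most one exceptional fibre, so it is a solid torus. Choose the generator $\beta$ with $\beta(c)=q$. It restricts to $(q/q_j)\beta_j$ on~$U_j$. By Lemma~\ref{lem:limit} and Stokes's theorem,
\[ \tau=T/q=\tau_1,\qquad\kappa=w/q=\kappa_1,\qquad A=A_1+q\sum_{j\geq2}A_j>0.\]
From \eqref{eqn:saddle} and \eqref{eqn:inner} we get $wA=T+q\chi$. Evaluating $\alpha\wedge\eta$ on the pair $(m,c)$ gives $wA-\eta(m)T=q\chi$. Thus $\eta(m)=1$, and $U$ is standard.

By the formulae for $v$ and~$A$, there is a non-degenerate inner block $U_i$ with $u_i\leq(q/q_i)u$. If $q=1$, we number the blocks so that $i=1$. We shall use \eqref{eqn:saddle} in the form
\[ D=D_1+\sum_{j\geq2}(D_j-T),\]
where each term of the sum is non-positive.

\emph{Case $A<1/4$.} If $q=1$, condition (a) follows from $\tau=T\geq1$. If $q\geq2$, then $\kappa\notin\Z$, since $c=wm+ql$ is primitive. So $\lceil\kappa\rceil$ is constant near the saddle, on either side. Condition (a) for $U$ now follows from $A\geq A_1$ and condition (a) for~$U_1$, or from $\tau\geq1$ if $U_1$ is degenerate.

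If $i=1$, conditions (b) and (c) follow from $D\leq D_1$, $u_1\leq u$ and $A_1\leq A$. If $i\geq2$, then $q\geq2$ and $D\leq D_1+D_i-q\tau$. Put $x:=\min\{u_i/q,\tau\}\leq u$. With \eqref{eqn:thin}, \eqref{eqn:inner} and Lemma~\ref{lem:F} we obtain
\begin{align*}
D&\leq\tau+qx-q\tau\leq x\leq u,\\
D&\leq F(\tau)+A_1+F(qx)+A_i-q\tau\leq F(x)+A\leq F(u)+A.
\end{align*}

\emph{Case $A\geq1/4$.} Now $u\leq4V$. Write
\[ D+A=D_1+A_1+\sum_{j\geq2}E_j,\qquad E_j:=D_j-q\tau+qA_j.\]
If $u_j\leq q/2$, then $E_j\leq q/2-3q/4+q/4=0$. Otherwise $E_j\leq qA_j\leq2v_j$. So any collection of the $E_j$ has sum at most~$2V$.

For $i=1$ we conclude that
\[ D+A\leq F(4V)+\tfrac12+2V<\log_2V+5.\]
For $i\geq2$ we have $u_i\leq4qV$, whence
\[ D_1+A_1+E_i\leq\tau+\tfrac14+F(4qV)+\tfrac14-q\tau+\tfrac q4\leq F(4qV)-\tfrac q2+\tfrac54.\]
We claim that $F(4qV)-q/2\leq\log_2V+7/2$ for all real $q>0$. For $4qV\leq2$ this follows from \eqref{eqn:F} and $\log_2q\leq(q+1)/2$. For $4qV\geq2$ the left-hand side equals $(4V-1/2)q$, which is decreasing in~$q$. Altogether,
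\[ D+A\leq\log_2V+\tfrac{19}{4}+2V<\log_2V+5.\]
These inequalities are strict, and $A$ increases with~$\varepsilon$. So $U$ is terminal for small~$\varepsilon$.
\end{proof}

\section{Proof of Theorem~\ref{thm:bound}}
\label{section:proof2}
Two global statements remain to be established.

\begin{lem}
\label{lem:dichotomy}
Every block is thin or has $D\leq0$.
\end{lem}

\begin{proof}
We use induction on the number of vertices in the block. By Lemmas \ref{lem:monotone} and~\ref{lem:edge}, it suffices to check that at the start of its edge either $D\leq0$ or the hypotheses of Lemma~\ref{lem:edge} hold. For an elliptic orbit we know this.

At a saddle, each non-degenerate inner block is thin for all small $\varepsilon$ or has $D_i\leq0$, by induction and Lemma~\ref{lem:monotone}. In particular, $D_i\leq T$ for all~$i$. If some $D_i\leq0$, then $D\leq0$ by~\eqref{eqn:saddle}. Otherwise the $q_i$ are defined. If two of them exceed~$1$, the two corresponding deficits are at most~$T/2$ each, and again $D\leq0$. The remaining case is Proposition~\ref{prop:saddle}.
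\end{proof}

We shall use two classical facts, for which see \cite[Chapter~VI]{jaco80}. The boundary tori of an orientable Seifert manifold are $\pi_1$-injective unless it is a solid torus. A Seifert fibration of $S^3$ has at most two exceptional fibres, and their multiplicities are coprime.

\begin{lem}
\label{lem:terminal}
There is a terminal block.
\end{lem}

\begin{proof}
Suppose not. We claim that every block is either thin or has $\pi_1$-injective boundary, and we argue by the same induction. Blocks containing a single elliptic orbit and no other vertex are thin by Lemma~\ref{lem:edge}. At a saddle, the union $X$ of $N_{\varepsilon}$ and the thin inner blocks is Seifert fibred, since the proof of $q_i\geq1$ applies to each thin inner block separately. If $X$ is a solid torus, then $X=U$ and at most one $q_i$ exceeds~$1$. By Proposition~\ref{prop:saddle} and Lemma~\ref{lem:edge}, all blocks on the outer edge are then thin. Otherwise $U$ is obtained by gluing the remaining inner blocks, if any, to $X$ along tori that are $\pi_1$-injective on both sides, and $\partial U$ is $\pi_1$-injective. This proves the claim.

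Since $S^3$ is simply connected, at least one of any two complementary blocks $U$, $U^c$ is thin. They are not both thin. For in that case their meridians $m,m^c$ would form a basis of $H_1(\partial U)$, in which $\oR$ has coefficients $\pm1/\tau^c$ and $\pm1/\tau$. This would give
\[ 1=\alpha(\oR)\leq\tfrac43(A+A^c)<1.\]

Orient each edge of the tree away from its thin side. Some vertex has no outgoing edge. This vertex is not an elliptic orbit, so it is a saddle $L$ for which all blocks outside $N_{\varepsilon}$ are thin. The Seifert fibration of $N_{\varepsilon}$ therefore extends over~$S^3$. It has at most two exceptional fibres, and by coprimality at most one of them lies in~$L$. So one of the thin blocks has a complement containing at most one exceptional fibre. This complement is a solid torus, and hence thin, which we have just excluded.
\end{proof}

Let $U$ be a terminal block, and apply Lemma~\ref{lem:dichotomy} to~$U^c$. If $D(U^c)\leq0$, then \eqref{eqn:sum} gives
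\[ \sigma V\geq-D(U)\geq-\log_2V-5.\]
If $U^c$ is thin, the two meridians form a basis of $H_1(\partial U)$ with $\eta(m)=\eta(m^c)=1$. Hence $\chi(U)=\pm(A-A^c)$. Since $0<A^c<1/4\leq A$, it follows that $\chi(U)\leq A$, and so
\[ \sigma V\geq\sigma v(U)=-D(U)-\chi(U)\geq-\bigl(D(U)+A\bigr)\geq-\log_2V-5.\]
In both cases \eqref{eqn:goal} holds, and Theorem~\ref{thm:bound} follows.\qed

\end{document}
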